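\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\abar}{\underline{a}}
\newcommand{\xbar}{\underline{x}}
\newcommand{\cmin}{c_{\min}}
\newcommand{\p}{\partial}

\newtheorem{Ass}{Assumption}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}

\title{Consumption, Interest Rates and Borrowing Constraints:\\ A Linear Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I give a short proof of the Lambert W formula of \citet{RPa} for optimal consumption with CARA utility and a borrowing constraint. After one substitution, the Euler equation says that a certain quantity decays exponentially in assets, and that statement is the formula. A tangent-line inequality then proves optimality. I also give a single short proof of the two wealth thresholds, for CARA and for CRRA utility, above which consumption rises with the interest rate. It uses no closed form, and it covers zero and negative interest rates.
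\end{abstract}

\section{Introduction}

How much does an impatient household consume when its borrowing is capped, and does it consume more when the interest rate goes up? For constant income in continuous time, \citet{RPa}, henceforth RP, answers both questions. The main result, RP's Theorem 1, expresses consumption under constant absolute risk aversion (CARA) through the Lambert W function. RP's Proposition 3 deduces that consumption rises with the interest rate exactly when wealth exceeds a threshold. RP's Theorem 2 finds such a threshold under constant relative risk aversion (CRRA) if and only if risk aversion exceeds 1.

The contribution of this paper is a simpler proof of these results. The Euler equation is non-linear in the consumption function, but it is linear in a suitable unknown, and I change the unknown before doing anything else.

For the closed form, RP separates variables, integrates by partial fractions, and rearranges a logarithmic identity through three changes of variables. That argument appeals to the unconstrained problem twice, first to keep the argument of the logarithm positive and then to select a branch of $W$. I start from RP's last variable, $w$, and observe that the Euler equation is
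\[
(we^{w})'=-\mu\,we^{w}
\]
for a constant $\mu$. Hence $we^w$ is an exponential function of assets. The branch is fixed by the sign of the marginal propensity to consume (MPC), and the unconstrained problem plays no role. RP takes the Euler equation and its boundary condition as the starting point. I include the few lines showing that they imply optimality, so that nothing is assumed about the value function.

For the thresholds, RP gives two separate proofs. The first is a five-step study of a cross-derivative of the CARA formula. The second solves the CRRA problem implicitly and locates the critical points of an auxiliary function with both real branches of $W$. I replace both by one identity. For general utility, the response of consumption has the sign of a function that starts at zero with a negative slope, and whose second derivative has the sign of
\[
\text{consumption}-\text{risk tolerance}-\text{income}.
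\]
This function is either concave, or concave and then convex, and the results follow from its shape. I do not revisit RP's expansion for small income risk.

\medskip
\textbf{Related literature}\textemdash The formula and the thresholds are due to RP. Implicit solutions go back to \citet{Park} and \citet{Holm}, and \citet{Bauer} combines CARA utility with limited borrowing in a search model. \citet{RPc} applies separation of variables and the Lambert W function to a growth model. The other known route to such solutions passes through the date at which assets run out, as in \citet{Helpman}. \citet{Achdou} use it in a deterministic CARA example, and \citet{RPb} uses it to obtain a Lambert W formula for CRRA utility at a zero interest rate. On that route one solves for the time path of consumption, integrates the budget constraint along it, and inverts the resulting relation between assets and the depletion date. The proof of Theorem \ref{thm:cara} needs none of these steps.

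The tools that I use are classical. The equation for $w$ is the one that $W$ is known to solve in enzyme kinetics \citep{Schnell}; see \citet{Corless} for the function itself. Proposition \ref{prop:verif} is the usual verification argument, with the value written as the Hamiltonian over the discount rate as in \citet{Weitzman}. Linearizing a consumption problem by inverting the policy function is the method of \citet{KLSS}, and \citet{Park} works with the inverse function in the present model. Differentiating the optimality conditions in the interest rate follows \citet[proof of Proposition 5]{Achdou}. They and \citet{Lehrer} sign the response when the elasticity of intertemporal substitution is at least 1, and \citet{Farhi} split it into income and substitution effects in general settings. What I add is the direct derivation in Appendix \ref{app:cara} and the use of the second-order identity in Proposition \ref{prop:N} to prove single crossing.

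Section \ref{sec:cons} treats the closed form, Section \ref{sec:rates} treats the thresholds, and Section \ref{sec:concl} concludes. The appendices contain complete proofs, which use none of the results cited above.

\section{The consumption function in closed form}
\label{sec:cons}

\subsection{The household's problem}

A household with initial assets $a_0\geq\abar$ solves
\begin{equation}
\label{eq:problem}
\max_{\{c_t\}}\int_0^\infty e^{-\rho t}u(c_t)\,dt
\quad\text{s.t.}\quad
\dot a_t=ra_t+y-c_t,\quad c_t\geq0,\quad a_t\geq\abar,
\end{equation}
with discount rate $\rho>0$ and income $y>0$.\footnote{Plans are locally integrable. Where convergence is in doubt, the objective is the upper limit of the integral over $[0,S]$ as $S\to\infty$. I set $u(0)=u(0+)$, which may be $-\infty$.} Utility is smooth on $(0,\infty)$, with $u'>0>u''$ and $u'(c)\to0$ as $c\to\infty$. Its risk tolerance is $\tau(c):=-u'(c)/u''(c)$. The two cases of interest, each with a parameter $\gamma>0$, are
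\[
\text{CARA: } u'(c)=e^{-\gamma c},\ \tau(c)=1/\gamma;
\qquad
\text{CRRA: } u'(c)=c^{-\gamma},\ \tau(c)=c/\gamma .
\]
The following is in force everywhere.

\begin{Ass}
\label{ass}
$\delta:=\rho-r>0$, $\abar<0$ and $\cmin:=r\abar+y>0$.
\end{Ass}

RP's Theorem 1 assumes $\abar>-y/r$. Because $\abar<0<y$, this is equivalent to $r>0$ together with $\cmin>0$. RP's proof for CRRA utility also takes $\cmin>0$.

\subsection{The optimal rule}

Call a function \emph{regular} if it is continuous on $[\abar,\infty)$ and continuously differentiable on $(\abar,\infty)$. Consider the Euler equation for a regular function $c$, with two side conditions:
\begin{equation}
\label{eq:euler}
c'(a)\,[c(a)-ra-y]=\delta\,\tau(c(a))
\ \text{ and }\ c'(a)>0\quad\text{for }a>\abar,
\qquad c(\abar)=\cmin .
\end{equation}
Under CARA utility this is RP's differential equation $c=ra+y+(\rho-r)/(\gamma c')$. These conditions are enough to identify the optimum.

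\begin{prop}
\label{prop:verif}
Let $c$ be a regular solution of \eqref{eq:euler}. Then $c$ is the optimal consumption function $c^*$. That is, problem \eqref{eq:problem} has a solution for every $a_0\geq\abar$, and a feasible plan is optimal if and only if $c_t=c(a_t)$ for almost every $t$.
\end{prop}
\begin{proof}
Given in Appendix \ref{app:verif}.
\end{proof}

The map $w\mapsto we^w$ has derivative $(1+w)e^w$, which is positive for $w>-1$. The principal branch $W_0$ of the Lambert W function is the inverse of its restriction to $[-1,\infty)$. Thus $W_0$ is continuous and strictly increasing, is smooth on $(-1/e,\infty)$, and has $W_0(-1/e)=-1$ and $W_0(0)=0$. No other property of $W_0$ is needed.

\begin{theorem}[RP's Theorem 1]
\label{thm:cara}
Let utility be CARA and let $\abar>-y/r$. Then \eqref{eq:euler} has exactly one regular solution. It is the optimal consumption function, and it equals
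\begin{equation}
\label{eq:formula}
c^*(a)=ra+y+\frac{\rho-r}{\gamma r}\bigl[1+W_0(f(a))\bigr],
\qquad
f(a):=-\exp\Bigl\{-1-\frac{\gamma r^2}{\rho-r}(a-\abar)\Bigr\}.
\end{equation}
Moreover, $W_0(f(a))$ lies in $(-1,0)$ for all $a>\abar$, tends to $-1$ as $a\to\abar$, and tends to $0$ as $a\to\infty$.
\end{theorem}
\begin{proof}
Given in Appendix \ref{app:cara}.
\end{proof}

In particular, $c^*$ lies below the unconstrained rule $ra+y+(\rho-r)/(\gamma r)$ and approaches it as wealth grows. These two facts are inputs to RP's proof, whereas here they are consequences.

\section{The response to interest rates}
\label{sec:rates}

Which households consume more after a permanent rise in $r$? I first express the sign of $\p c^*/\p r$ for general utility and then specialize.

\subsection{An identity for general utility}

Index households by $x=-\ln u'(c)$. Consumption is then a function $C(x)$, defined by $u'(C(x))=e^{-x}$, which does not depend on $r$. It is smooth, tends to infinity with $x$, and satisfies $C'=\tau(C)>0$. Explicitly,
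\begin{equation}
\label{eq:C}
C(x)=x/\gamma\quad\text{(CARA)},\qquad C(x)=e^{x/\gamma}\quad\text{(CRRA)}.
\end{equation}
Define $\xbar$ by $C(\xbar)=\cmin$, and let $A$ solve the linear equation with constant coefficients
\begin{equation}
\label{eq:A}
\delta A'+rA=C-y,\qquad A(\xbar)=\abar .
\end{equation}
Evaluating it at $\xbar$ gives $A'(\xbar)=0$. The next result shows that $A(x)$ is the wealth of household $x$, and describes that household's response.

\begin{prop}
\label{prop:N}
The function $A$ maps $[\xbar,\infty)$ onto $[\abar,\infty)$, has $A'>0$ on $(\xbar,\infty)$, and satisfies $c^*(A(x))=C(x)$. For $x>\xbar$, the derivative $\p c^*/\p r$ at $a=A(x)$ exists and has the sign of $N(x)$, where
\begin{equation}
\label{eq:N}
N(\xbar)=0,\qquad
\delta N'=e^{rx/\delta}\,(A-A'),\qquad
\delta^2N''=e^{rx/\delta}\,(C-C'-y).
\end{equation}
\end{prop}
\begin{proof}
Given in Appendix \ref{app:N}.
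\end{proof}

The initial slope of $N$ has the sign of $\abar$: a household at the limit is a debtor and must pay more interest. The curvature weighs two forces. A higher rate makes future spending in excess of income, $C-y$, cheaper to finance. It also induces the household to postpone consumption, in proportion to its risk tolerance $C'$.

\subsection{The wealth threshold}

\begin{theorem}[RP's Proposition 3 and Theorem 2]
\label{thm:threshold}
The following hold on $(\abar,\infty)$.
\begin{enumerate}
\item If utility is CRRA with $\gamma\leq1$, then $\p c^*/\p r<0$.
\item If utility is CARA, or CRRA with $\gamma>1$, then there is a threshold $\overline a\in(0,\infty)$ such that $\p c^*/\p r$ has the sign of $a-\overline a$.
\item If utility is CARA and $r>0$, then $\overline a$ is strictly below the unconstrained threshold $\rho/(\gamma r^2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
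Given in Appendix \ref{app:threshold}.
\end{proof}

The statement is slightly stronger than RP's. The inequality in part 1 is strict, the CRRA threshold is positive, and the proof of the first two parts allows $r\leq0$.\footnote{The proof also repairs one step. To show that the CARA threshold is positive, RP's Appendix D treats $\frac{w}{1+w}\frac{2\rho-r}{\rho-r}\abar$ as non-positive. This term is positive, since $w\in(-1,0)$ and $\abar<0$. Part 2 shows that the conclusion is nevertheless correct.}

\section{Conclusion}
\label{sec:concl}

Both of RP's theorems come from linear first-order equations. Under CARA utility the Euler equation is linear in $we^w$, which is why the Lambert W function appears. For general utility it is linear in wealth, viewed as a function of log marginal utility. That form reduces single crossing of the interest rate response to the behavior of $c-\tau(c)-y$, which is known without solving the model.

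\begin{thebibliography}{99}

\bibitem[Achdou et~al.(2022)]{Achdou}
Achdou, Y., Han, J., Lasry, J.-M., Lions, P.-L., and Moll, B. (2022). Income and wealth distribution in macroeconomics: A continuous-time approach. \emph{Review of Economic Studies}, 89(1), 45--86.

\bibitem[Bauer(2009)]{Bauer}
Bauer, C. (2009). The reservation wage under CARA and limited borrowing. Munich Discussion Paper 2009-8.

\bibitem[Corless et~al.(1996)]{Corless}
Corless, R.~M., Gonnet, G.~H., Hare, D.~E.~G., Jeffrey, D.~J., and Knuth, D.~E. (1996). On the Lambert W function. \emph{Advances in Computational Mathematics}, 5, 329--359.

\bibitem[Farhi et~al.(2022)]{Farhi}
Farhi, E., Olivi, A., and Werning, I. (2022). Price theory for incomplete markets. NBER working paper.

\bibitem[Helpman(1981)]{Helpman}
Helpman, E. (1981). Optimal spending and money holdings in the presence of liquidity constraints. \emph{Econometrica}, 49, 1559--1570.

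\bibitem[Holm(2018)]{Holm}
Holm, M.~B. (2018). Consumption with liquidity constraints: An analytical characterization. \emph{Economics Letters}, 167, 40--42.

\bibitem[Karatzas et~al.(1986)]{KLSS}
Karatzas, I., Lehoczky, J.~P., Sethi, S.~P., and Shreve, S.~E. (1986). Explicit solution of a general consumption/investment problem. \emph{Mathematics of Operations Research}, 11(2), 261--294.

\bibitem[Lehrer and Light(2018)]{Lehrer}
Lehrer, E. and Light, B. (2018). The effect of interest rates on consumption in an income fluctuation problem. \emph{Journal of Economic Dynamics and Control}, 94, 63--71.

\bibitem[Park(2006)]{Park}
Park, M.-H. (2006). An analytical solution to the inverse consumption function with liquidity constraints. \emph{Economics Letters}, 92(3), 389--394.

\bibitem[Roulleau-Pasdeloup(2026a)]{RPa}
Roulleau-Pasdeloup, J. (2026a). The response of consumption to interest rates with borrowing constraints: An analytical approach. arXiv:2609.09888.

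\bibitem[Roulleau-Pasdeloup(2026b)]{RPb}
Roulleau-Pasdeloup, J. (2026b). Explicit consumption functions with borrowing constraints: A continuous-time approach. \emph{Journal of Monetary Economics}, 103919. arXiv:2511.03452.

\bibitem[Roulleau-Pasdeloup(2026c)]{RPc}
Roulleau-Pasdeloup, J. (2026c). An arbitrarily precise global closed form approximation for the neoclassical growth model. arXiv:2609.20405.

\bibitem[Schnell and Mendoza(1997)]{Schnell}
Schnell, S. and Mendoza, C. (1997). Closed form solution for time-dependent enzyme kinetics. \emph{Journal of Theoretical Biology}, 187(2), 207--212.

\bibitem[Weitzman(1976)]{Weitzman}
Weitzman, M.~L. (1976). On the welfare significance of national product in a dynamic economy. \emph{Quarterly Journal of Economics}, 90(1), 156--162.

\end{thebibliography}

\appendix

\section{Proof of Proposition \ref{prop:verif}}
\label{app:verif}

Define $V$ by $\rho V(a):=u(c(a))+u'(c(a))\,[ra+y-c(a)]$. By \eqref{eq:euler},
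\[
\rho V'=u''(c)\,c'\,[ra+y-c]+ru'(c)=(\delta+r)\,u'(c).
\]
So $V'=u'(c)>0$, and by continuity this also holds at $\abar$. Along any feasible plan, for almost every $t$,
\[
-\frac{d}{dt}\bigl[e^{-\rho t}V(a_t)\bigr]
=e^{-\rho t}\bigl[u(c(a_t))+u'(c(a_t))\,(c_t-c(a_t))\bigr]
\ \geq\ e^{-\rho t}u(c_t).
\]
The inequality is concavity of $u$, and it is strict unless $c_t=c(a_t)$. Integrate over $[0,S]$, use $V(a_S)\geq V(\abar)$, and let $S\to\infty$. The plan yields at most $V(a_0)$, and strictly less unless $c_t=c(a_t)$ almost everywhere.

Under the rule $c_t=c(a_t)$, the drift $ra+y-c(a)$ is continuous. By \eqref{eq:euler} it is negative above $\abar$ and zero at $\abar$. A feasible plan following the rule therefore exists: assets fall, and remain at $\abar$ if they reach it. Every such plan stays in $[\abar,a_0]$, so $e^{-\rho S}V(a_S)\to0$ and the plan yields exactly $V(a_0)$. \qed

\section{Proof of Theorem \ref{thm:cara}}
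\label{app:cara}

Let $\mu:=\gamma r^2/\delta$. Any regular function can be written as
\[
c(a)=ra+y+\frac{r}{\mu}\,[1+w(a)]
\]
with $w$ regular, and then $c'=r(1+w'/\mu)$. Since $\delta\tau=r^2/\mu$, the Euler equation reads
\[
\Bigl(1+\frac{w'}{\mu}\Bigr)(1+w)=1
\iff (1+w)\,w'=-\mu w
\iff (we^w)'=-\mu\,we^w .
\]
The first form gives $c'=r/(1+w)$, so the side conditions say that $w>-1$ for $a>\abar$ and that $w(\abar)=-1$. Hence \eqref{eq:euler} holds if and only if
\[
we^w=-e^{-1}e^{-\mu(a-\abar)}=f(a)\quad\text{and}\quad w\geq-1,
\]
that is, if and only if $w=W_0(f(a))$. As $a$ runs from $\abar$ to $\infty$, $f(a)$ increases strictly from $-1/e$ towards $0$. So this $w$ is regular and increases strictly from $-1$ towards $0$. Proposition \ref{prop:verif} gives optimality. \qed

\section{Proof of Proposition \ref{prop:N}}
\label{app:N}

Write $Lg:=\delta g'+rg$, so that $LA=C-y$ and, for any differentiable $g$,
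\begin{equation}
\label{eq:L}
\delta\,(e^{rx/\delta}g)'=e^{rx/\delta}Lg .
\end{equation}

\emph{The consumption function.} We have $LA'=C'>0$ and $A'(\xbar)=0$, so \eqref{eq:L} gives $A'>0$ for $x>\xbar$. Also $A$ is unbounded, since otherwise $\delta A'=C-y-rA$ would tend to infinity. Thus $c:=C\circ A^{-1}$ is a regular function with $c(\abar)=\cmin$. It has $c'=C'/A'>0$ and $c-ra-y=\delta A'$, and the product of these is $\delta C'=\delta\tau(c)$. By Proposition \ref{prop:verif}, $c=c^*$.

\emph{The response.} The coefficients and initial data of the linear equation \eqref{eq:A} are smooth in $r$, so $A$ is smooth in $(x,r)$. By the implicit function theorem, $c^*$ is smooth in $(a,r)$ for $a>\abar$. Let $A_r$ be the derivative of $A$ in $r$ at fixed $x$. Differentiating $c^*(A(x))=C(x)$ in $r$ gives $\p c^*/\p r=-(\p c^*/\p a)\,A_r$, which has the sign of
\[
N:=-e^{rx/\delta}A_r .
\]
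Differentiating $A(\xbar)=\abar$ in $r$ gives $A_r(\xbar)=-A'(\xbar)\,d\xbar/dr=0$, so $N(\xbar)=0$. Differentiating $(\rho-r)A'+rA=C-y$ in $r$, and then applying $L$, gives
\[
L(-A_r)=A-A',\qquad L(A-A')=C-y-C'.
\]
By \eqref{eq:L}, these are the formulas for $N'$ and $N''$ in \eqref{eq:N}. \qed

\section{Proof of Theorem \ref{thm:threshold}}
\label{app:threshold}

By \eqref{eq:N}, $N(\xbar)=0$ and $N'(\xbar)<0$. By \eqref{eq:C}, $N''$ has the sign of
\begin{equation}
\label{eq:sign}
\frac{x-1}{\gamma}-y\quad\text{(CARA)},\qquad
\Bigl(1-\frac1\gamma\Bigr)e^{x/\gamma}-y\quad\text{(CRRA)}.
\end{equation}

\emph{Part 1.} Here \eqref{eq:sign} is negative, so $N$ is concave and therefore negative on $(\xbar,\infty)$.

\emph{Part 2.} Here \eqref{eq:sign} increases strictly to infinity, so $N'$ first decreases (possibly on an empty interval) and then increases strictly. Moreover, $N'$ is positive somewhere. Otherwise $A'\geq A$ throughout, so $e^{-x}A$ is non-decreasing and eventually positive. Then $C-y=\delta A'+rA\geq\rho A$ grows at least like $e^x$, contradicting \eqref{eq:C}.

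Consequently $N'$ is negative up to some point, and is positive and increasing after it. So $N$ falls from $0$ and then rises to infinity. It has exactly one zero $\overline x>\xbar$, is negative before it and positive after it, and has $N'(\overline x)>0$. Put $\overline a:=A(\overline x)$. By \eqref{eq:N}, $N'(\overline x)>0$ says that $\overline a>A'(\overline x)$, so $\overline a>0$.

\emph{Part 3.} The ratio $r^2/(\rho-r)$ increases with $r$ on $(0,\rho)$, and hence so does $w=W_0(f(a))$ for $a>\abar$. Since $w<0$, formula \eqref{eq:formula} gives
\[
\frac{\p c^*}{\p r}=a-\frac{\rho}{\gamma r^2}(1+w)+\frac{\rho-r}{\gamma r}\,\frac{\p w}{\p r}
\ >\ a-\frac{\rho}{\gamma r^2}.
\]
The response is thus positive at $a=\rho/(\gamma r^2)$, so $\overline a<\rho/(\gamma r^2)$. \qed

\end{document}
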